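# Critical temperature and finite-size scaling of the Ising model on the Fibonacci sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ferromagnetic Ising model on the Delaunay triangulation of the $N$-site Fibonacci sphere. Monte Carlo work has placed its transition at $3.33(3)J$, below the planar value, and has attributed the shift to a memory of curvature. We prove that the critical temperature is exactly $T_c=4J/\ln 3\simeq3.641J$, and that the limiting free energy and magnetization are those of the triangular lattice. We also determine the finite-size scaling. Up to constant factors, the susceptibility is $\min(|T-T_c|^{-1},\sqrt N)^{7/4}$ throughout the transition region. Its peak therefore has height of order $N^{7/8}$ and lies within $O(N^{-1/2})$ of $T_c$. The main tool is a crossing estimate, uniform in scale, for the rings of five- and sevenfold sites. These rings leave only a term of order $\sqrt N$ in the free energy.

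## I. Introduction

The Ising ferromagnet on a graph has spins $S_x=\pm1$ and Hamiltonian

$$H=-J\sum_{\langle xy\rangle}S_xS_y-h\sum_xS_x. \tag{1}$$

We set $J=k_B=1$. On the planar triangular lattice the model is solved at $h=0$ [2]. Its heat capacity diverges logarithmically at

$$T_c=\frac4{\ln3}. \tag{2}$$

The spontaneous magnetization $m(T)$ vanishes for $T\ge T_c$, and below $T_c$

$$m(T)^8=1-\frac{16u^6}{(1+3u^2)(1-u^2)^3},\qquad u=e^{-2/T}. \tag{3}$$

Pochinok, Molochkov and Chernodub [1] put the model (1) on the Delaunay triangulation of the Fibonacci sphere. They observed abrupt changes of connectivity as $N$ grows, and found that different observables extrapolate to slightly different temperatures. Their estimate was $3.33(3)$, and they interpreted its distance from (2) as an effect of five- and sevenfold sites that survives the thermodynamic limit. Later simulations on Fibonacci spheres use a distance cutoff and hence different graphs [3]. Another line of work adjusts sites and couplings on icosahedral lattices [4]. We know of no rigorous determination of the transition in the model of Ref. [1].

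Here we show that its critical temperature is (2), and we find its finite-size scaling with no logarithmic losses.

Two earlier developments are close to ours. The zones of the Fibonacci grid and the rings of defects between them were described by Swinbank and Purser [5] and by Sadoc, Charvolin and Rivier [6]. Sushida and Yamagishi [7] located the rings rigorously for planar spirals. We prove the spherical version, including the equator. On the statistical side, Lis [8] derived zero-free regions from the Kac–Ward matrix. Applied to the trivalent dual graph, his bound already excludes a singularity of the zero-field free energy below (2) for planar triangulations.

The free energy is easy once the geometry is known. The critical window is harder, because a line of defects is a marginal perturbation that can change local exponents [9]. The general crossing theorems of Ref. [10] require a suitable embedding, which we do not have for these rings. We prove the required crossing estimate directly.

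Section II describes the triangulation, Section III states and proves the main theorem, and Section IV concludes. The geometric proof and the crossing estimate are in Appendices A and B. The letters $c,C$ denote positive constants independent of $N$ and $T$, and $\asymp$ means equality up to such factors. Throughout, $N$ is large.

## II. Triangulated Fibonacci sphere

### A. Fibonacci lattice

Let $g=(1+\sqrt5)/2$, and let $F_n$ be the Fibonacci numbers with $F_1=F_2=1$. Site $k=0,\dots,N-1$ of the unit sphere has height and longitude

$$z_k=\eta\Big(k-\frac{N-1}2\Big),\qquad \varphi_k=\frac{2\pi k}g,\qquad \frac2N\le\eta\le\frac2{N-1}. \tag{4}$$

This range of $\eta$ covers the conventions of Refs. [1,5]. Write $s=\sqrt{1-z^2}$.

The step $k\to k+F_n$ changes the longitude by $\delta_n=2\pi(-1)^{n+1}g^{-n}$. To first order it moves a site by $v_n=(s\delta_n,\eta F_n/s)$. The vectors $v_n$ and $v_{n+1}$ are orthogonal at $s=s_n$, where

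$$s_n^2=\frac\eta{2\pi}\sqrt{F_nF_{n+1}g^{2n+1}}=\frac{N_n}N\big(1+O(g^{-2n})\big),\qquad N_n=\frac{F_{2n+1}}\pi. \tag{5}$$

Only indices with $s_n\le2$ matter. From now on, distances $|x-y|$ on the sphere are measured in units of $N^{-1/2}$, and $B(x,r)$ is the spherical cap of radius $r$ about $x$.

### B. Grains of the Delaunay triangulation

Let $Q_n(k)$ be the quadrilateral $(k,\,k+F_n,\,k+F_{n+2},\,k+F_{n+1})$.

**Proposition 1.** There is an absolute constant $n_0$ such that the following holds for $n\ge n_0$.

1. In the zone $g^{-2/3}\le s/s_n\le g^{2/3}$, the triangulation consists of the cells $Q_n(k)$, each split by one diagonal.
2. There is a threshold $\tilde s_n=s_n(1+O(g^{-2n}))$. The diagonal is $\{k,k+F_{n+2}\}$ if $s>\tilde s_n$ at the mid-height of the cell, and $\{k+F_n,k+F_{n+1}\}$ if $s<\tilde s_n$.
3. The zones cover all but $O(1)$ polar sites. Degrees are bounded, and graph distance is comparable to spherical distance up to an additive constant.

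The proof is in Appendix A. An exact tie may be resolved either way.

We call the circles $s=\tilde s_n$ *rings*. Between the rings $n-1$ and $n$, site $k$ is joined to $k\pm F_{n-1}$, $k\pm F_n$ and $k\pm F_{n+1}$. This *grain* is a perfect triangular lattice wound on a cylinder of circumference $\asymp F_n$ and length $O(F_n)$.

Let $\mathcal B$ consist of the polar sites and the sites within a fixed distance of a ring. Call a ball *clean* if it avoids $\mathcal B$ and is a piece of the planar triangular lattice. Let $d_x$ be a small fixed multiple of the distance from $x$ to $\mathcal B$, so that $B(x,10d_x)$ is clean for $x\notin\mathcal B$. The lengths of the rings grow geometrically and are at most $C\sqrt N$. Hence

$$\#\{x:d_x\le j\}\le C\sqrt N\,(1+j). \tag{6}$$

The defects can also be counted. The cells $Q_n(k)$ with diagonal $\{k,k+F_{n+2}\}$ lie on one side of a threshold in each hemisphere. Let $I$ be the interval of $k$ between the two thresholds. In zone $n$, site $j$ has degree

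$$6+1_I(j)+1_I(j-F_{n+2})-1_I(j-F_n)-1_I(j-F_{n+1}).$$

If $|I|\ge F_{n+2}$, each end of $I$ therefore carries $F_n$ fivefold and $F_n$ sevenfold sites, as described in Ref. [6]. By (5), $I$ is empty for $N\le N_n-C$, and $|I|\ge F_{n+2}$ for $N\ge N_n+C$. Summing over rings, the number of sites of either kind is

$$2F_{n+2}+O(1)\qquad\text{for }N_n+C\le N\le N_{n+1}-C. \tag{7}$$

At $N=2\times10^5$ the leading term is $2F_{16}=1974$, consistent with the fraction of about 1% reported in Ref. [1]. This fraction tends to zero as $N^{-1/2}$.

## III. Ising model on the Fibonacci sphere

Let $Z_N$ be the partition function and $M=\sum_xS_x$. Let $\psi(T,h)$ be the limit of $\ln Z$ per site on the triangular lattice. At $h=0$ define

$$\chi_N=\frac{\langle M^2\rangle-\langle|M|\rangle^2}{NT},\qquad U_N=1-\frac{\langle M^4\rangle}{3\langle M^2\rangle^2},\qquad \xi=\min\big(|T-T_c|^{-1},\sqrt N\big),$$

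with $T_c$ given by (2). We use $|M|$ because $\langle M\rangle=0$ on a finite sphere.

**Theorem 2.** (a) For all $T>0$ and all $h$,

$$|\ln Z_N-N\psi(T,h)|\le C\sqrt N/T.$$

For $h=0$ and $1\le T\le10$, the following also hold.

(b) $\big\langle(|M|/N-m(T))^2\big\rangle\le C\xi^{7/4}/N$.

(c) $c\,\xi^{7/4}\le\chi_N\le C\,\xi^{7/4}$.

(d) $0\le U_N\le C\xi^2/N$ for $T\ge T_c$, and $0\le\frac23-U_N\le C\xi/\sqrt N$ for $T<T_c$.

The range $[1,10]$ only fixes the constants. Any compact range of positive temperatures can be used.

### A. Energy and magnetization

*Proof of (a).* By symmetry take $h\ge0$. Keep $h/T$ fixed and vary $\beta=1/T$. Then $\partial_\beta\psi=3e(\beta)$ almost everywhere, where $e\ge0$ is the bond correlation in the infinite-volume plus state.

Let $D$ be a finite subset of the triangular lattice. By Griffiths' inequalities, bond correlations in $D$ are at most $e$ with free boundary and at least $e$ with plus boundary. At most $3|D|$ bonds lie inside $D$, and at least $3|D|$ touch it. Integrating from $\beta=0$ gives

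$$\ln Z_D^{\rm free}\le|D|\psi\le\ln Z_D^+\le\ln Z_D^{\rm free}+\beta|\partial D|,$$

where $\partial D$ is the set of bonds leaving $D$.

On the sphere, delete the bonds that touch $\mathcal B$ or cross one fixed meridian. There are $O(\sqrt N)$ of them. What remains is a union of such sets $D$ with $\sum|\partial D|=O(\sqrt N)$. This proves (a). ∎

For the other parts we use the Fortuin–Kasteleyn representation [11], with law $P$. Spins are obtained by giving independent fair signs to the open clusters, so $\langle S_xS_y\rangle=P(x\leftrightarrow y)$. We use the FKG inequality and monotonicity in boundary conditions freely.

A *minority path* is an open path if $T>T_c$ and a dual-open path if $T<T_c$. A *majority path* is a path of the other kind. We need three known facts about the planar triangular lattice.

* **(T1)** At scales $r\le|T-T_c|^{-1}$, open and dual crossings of rectangles of fixed shape have probability at least $c$, under any boundary condition (Theorem 1.3 of Ref. [12]).
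* **(T2)** Under any boundary condition on a disc of radius $2r$, the concentric disc of radius $r$ contains a minority path of diameter at least $r/10$ with probability at most $Ce^{-cr|T-T_c|}$. Corollary 1.4 of Ref. [12] makes majority crossings arbitrarily likely at a scale $O(|T-T_c|^{-1})$. The usual block argument, recalled in Appendix B, then gives this form.
* **(T3)** For $1\le r\le|T-T_c|^{-1}$, a site is connected to distance $r$ with probability $\asymp r^{-1/8}$, under any boundary condition at distance at least $2r$. Indeed, by (T1) the square of this probability is comparable to the two-point function, whose asymptotics is Theorem 1.1 of Ref. [13].

The new ingredient is that (T2) holds on the whole sphere, rings included.

**Proposition 3.** Fix $\delta>0$, and let $A$ be a region of diameter at most $r$. Condition on any state of the bonds farther than $\delta r$ from $A$. Then $A$ contains a minority path of diameter at least $\delta r$ with probability at most $Ce^{-cr/\xi}$. The constants depend only on $\delta$.

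The proof is in Appendix B.

Let $\rho_0$ be one fifth of the largest distance on the sphere. For $\rho\le\rho_0$, let $A_x(\rho)$ be the event that $x$ is connected to the outside of $B(x,\rho)$. Let $p_x(\rho)$ be its probability in $B(x,2\rho)$ with wired boundary. Choose a cluster $\mathcal C_0$ of maximal diameter by a fixed rule, and put

$$\theta_x=\begin{cases}P\big(x\in\mathcal C_0,\ A_x(\rho_0)\big),&T<T_c,\\0,&T\ge T_c,\end{cases}\qquad w_x(\rho)=\big(1+\min(d_x,\rho,\xi)\big)^{-1/8}.$$

**Lemma 4.** For $\rho\le\rho_0$,

$$\theta_x\le p_x(\rho)\le Cw_x(\rho),\qquad p_x(\rho)-\theta_x\le Cw_x(\rho)\,e^{-c\rho/\xi}. \tag{8}$$

*Proof.* Let $\rho'=\min(d_x,\rho,\xi)/10$. The first bounds follow from monotonicity and from (T3) in the clean ball $B(x,2\rho')$. For the last bound we may assume $\rho\ge K\xi$ with $K$ large, which excludes $T=T_c$.

If $T>T_c$, the event $A_x(\rho)$ requires both $A_x(\rho')$ and an open path from radius $\rho/2$ to radius $\rho$. Apply Proposition 3, conditionally on the bonds in $B(x,2\rho')$.

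Now let $T<T_c$. By Proposition 3, an open circuit surrounds $B(x,\rho)$ inside $B(x,2\rho)$ with probability at least $1-Ce^{-c\rho/\xi}$. Conditioning on the outermost such circuit gives

$$P(A_x(\rho))\ge(1-Ce^{-c\rho/\xi})\,p_x(\rho). \tag{9}$$

Suppose that $A_x(\rho)$ occurs but the event defining $\theta_x$ does not. Let $D\ge\rho$ be the diameter of the cluster of $x$. A dual circuit on the border of this cluster separates it either from $\mathcal C_0$ or from the exterior of $B(x,\rho_0+C)$. Both sides of the circuit have diameter at least $cD$, so the circuit does too.

Part of the circuit, of diameter $\asymp D$, therefore lies at distance $\asymp D$ from $x$. Apply Proposition 3 conditionally on $B(x,2\rho')$ and sum over dyadic ranges of $D$. This gives

$$P(A_x(\rho))-\theta_x\le Cw_x(\rho)e^{-c\rho/\xi},$$

and (9) completes the proof. ∎

*Proof of (b) and of the upper bound in (c).* For $\rho=|x-y|/5$, the balls $B(x,2\rho)$ and $B(y,2\rho)$ are disjoint, so $P(x\leftrightarrow y)\le p_x(\rho)p_y(\rho)$. By (8),

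$$\langle S_xS_y\rangle-\theta_x\theta_y\le C\big(w_x(\rho)^2+w_y(\rho)^2\big)e^{-c\rho/\xi}.$$

For bounded $|x-y|$ this inequality is trivial. Next,

$$w_x(\rho)^2\le(1+\min(\rho,\xi))^{-1/4}+(1+d_x)^{-1/4}1_{d_x\le\xi}.$$

Put $\bar M=\sum_x\theta_x$. Summing over $y$, and then over $x$ with the help of (6), we obtain

$$\langle M^2\rangle-\bar M^2\le C\big(N\xi^{7/4}+\sqrt N\,\xi^{11/4}\big)\le CN\xi^{7/4}.$$

Multiplying $M$ by the sign of $\mathcal C_0$ and averaging shows that $\langle|M|\rangle\ge\bar M$. Therefore

$$\big\langle(|M|-\bar M)^2\big\rangle\le CN\xi^{7/4}, \tag{10}$$

which gives the upper bound in (c).

The proof of Lemma 4 also applies on the infinite triangular lattice, with (T2) in place of Proposition 3 and $m(T)$ in place of $\theta_x$. For $\rho=d_x$, the number $p_x(\rho)$ is the same on both graphs. Hence

$$|\bar M-Nm|\le C\sum_xw_x(d_x)e^{-cd_x/\xi}\le C\sqrt N\,\xi^{7/8}.$$

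Together with (10), this proves (b). ∎

### B. Locating the transition point

*Proof of the lower bound in (c).* Condition on the clusters, with sizes $a_1\ge a_2\ge\dots$. Then $M$ is a sum with independent signs, and

$$\operatorname{Var}|M|\ge c\sum_{i\ge2}a_i^2. \tag{11}$$

This inequality is known [14], and its proof is short. Put $\sigma^2=\sum a_i^2$ and $Q=M^2-\sigma^2$. Then

$$\|Q\|_2^2=4\sum_{i<j}a_i^2a_j^2\ge2\sigma^2\sum_{i\ge2}a_i^2 .$$

Bonami's inequality gives $\|Q\|_2\le C\|Q\|_1$. Finally, $\|Q\|_1\le2\sigma\,\big\||M|-\sigma\big\|_2$ and $\big\||M|-\sigma\big\|_2^2\le2\operatorname{Var}|M|$. These combine to give (11).

Some grain has inradius $\asymp\sqrt N$. It contains at least $\max(2,cN/\xi^2)$ disjoint clean balls of radius $10\rho$, where $\rho=c\xi$. We claim that, whatever happens outside it, each ball contains an entire cluster of size at least $c\rho^{15/8}$ with probability at least $c$.

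To see this, count the sites within radius $\rho$ that are connected to radius $2\rho$. By (T3), their number has mean at least $c\rho^{15/8}$ and second moment at most $C\rho^{15/4}$. It therefore exceeds half its mean with probability at least $c$. By (T1) and FKG, at a constant cost in probability, an open circuit joins these sites and a dual circuit farther out isolates them. For bounded $\rho$, a single isolated site suffices.

The number of successful balls thus dominates a binomial variable, and at most one of them contains the largest cluster. The mean of the right side of (11) is at least $c(N/\xi^2)\xi^{15/4}=cN\xi^{7/4}$. The unconditional variance is at least the mean conditional variance, so (c) follows. ∎

*Proof of (d).* We use the Gaussian bounds $\langle M^4\rangle\le3\langle M^2\rangle^2$ and $\langle M^6\rangle\le15\langle M^2\rangle^3$ [15]. In particular, $0\le U_N\le2/3$.

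Let $T\ge T_c$. Given the clusters, the mean of $M^4$ is $3\sigma^4-2\sum a_i^4$. Hence

$$3\langle M^2\rangle^2-\langle M^4\rangle\le2\sum_{x_1,\dots,x_4}P(x_1,\dots,x_4\text{ lie in one cluster}).$$

Let $D$ be the diameter of the four points, and let $5\rho_i$ be the distance from $x_i$ to the nearest other one. As in Lemma 4, the probability is at most

$$Ce^{-cD/\xi}\prod_iw_{x_i}(\rho_i)\le Ce^{-cD/\xi}\sum_iw_{x_i}(\rho_i)^4 .$$

By (6), the sum over the points is at most $C(N\xi^{11/2}+\sqrt N\xi^{13/2})\le CN\xi^{11/2}$. Since $\langle M^2\rangle\ge cN\xi^{7/4}$ by (c), we get $U_N\le C\xi^2/N$.

Let $T<T_c$. We may assume that $\xi/\sqrt N$ is small. By (3), $m\asymp\xi^{-1/8}$, so (b) gives

$$\big\||M|-Nm\big\|_2\le CNm\,\xi/\sqrt N,\qquad\langle M^2\rangle\asymp(Nm)^2.$$

The Cauchy–Schwarz inequality and the sixth-moment bound then yield

$$\operatorname{Var}(M^2)\le\big\||M|-Nm\big\|_2\,\big\|(|M|+Nm)^3\big\|_2\le C(Nm)^4\xi/\sqrt N.$$

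Since $\frac23-U_N=\operatorname{Var}(M^2)/(3\langle M^2\rangle^2)$, this proves (d). ∎

All three estimators used in Ref. [1] now have the same limit.

**Corollary 5.** On the range $1\le T\le10$:

1. Every global maximum of $\chi_N$ has height $\asymp N^{7/8}$ and lies within $CN^{-1/2}$ of $4/\ln3$.
2. For fixed $0<U_*<2/3$, every solution of $U_N(T)=U_*$ lies within $C(U_*)N^{-1/2}$ of $4/\ln3$.
3. Every global maximum of the heat capacity tends to $4/\ln3$.

*Proof.* At a maximum of $\chi_N$, comparison with $\chi_N(T_c)$ in (c) forces $\xi\ge c\sqrt N$. The same conclusion follows from (d) when $U_N=U_*$.

For the last claim, the covariance of two distinct bond energies is proportional to that of their Fortuin–Kasteleyn variables. Conditioning on a majority circuit, as in (9), bounds it by $Ce^{-cr/\xi}$ at separation $r$. The heat capacity per site is therefore at most $C\xi^2$.

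Its maximum must diverge with $N$. Otherwise (a) would give $\psi$ a bounded second derivative near $T_c$, contrary to the exact solution. So $\xi\to\infty$ at the maxima. ∎

### C. Thermodynamic limit and the memory of the rings

The rings do not affect the bulk limit, but they do appear at the next order. In particular, the order $\sqrt N$ in Theorem 2(a) cannot be improved.

**Proposition 6.** Let $h=0$, let $u=e^{-2/T}$ be smaller than an absolute constant, and let $N_n+C\le N\le N_{n+1}-C$. Then

$$\ln Z_N-N\psi=2F_{n+2}\,u^5\,(1+O(u))+O(1/T). \tag{12}$$

*Proof.* The dual graph is trivalent, so domain walls are disjoint cycles with weight $u^{\rm length}$. Thus $Z_N$ is $2e^{(3N-6)/T}$ times a polymer partition function. For small $u$, its cluster expansion converges uniformly in $N$ [16].

Terms of total length $j$ rooted farther than $Cj$ from $\mathcal B$ coincide with the planar ones. By (6), order $j$ therefore contributes at most $\sqrt N(Cu)^j$ to the difference.

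Away from the poles, the only cycles of length at most five surround single fivefold sites. Indeed, the grid of cells alone gives every larger connected set at least six boundary bonds. Now use (7) and $\sqrt N\asymp F_{n+2}$. ∎

At low temperature the excess is therefore a staircase in $N$. It grows by a factor close to $g$ across a window of bounded width around each size $F_{2n+1}/\pi$. These sizes are where the connectivity changes abruptly, the phenomenon observed in Ref. [1].

## IV. Conclusions

The Ising model on the Delaunay-triangulated Fibonacci sphere has critical temperature $4J/\ln3$. Its exponents are $\beta=1/8$ and $\gamma=7/4$, and its critical window has width $N^{-1/2}$. The value $3.33(3)J$ cannot be the thermodynamic limit of this model, and the memory of curvature enters the free energy only at order $\sqrt N$.

Our constants are not explicit, so we do not reproduce or diagnose the finite-size data of Ref. [1]. We have not obtained a rate for the heat-capacity peak. We also leave open the scaling limit at $T_c$, where the rings may persist as defect lines.

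## Appendix A: Delaunay triangulation of the Fibonacci sphere

*Proof of Proposition 1.* In zone $n$, the distance to the nearer pole is $\asymp g^n$. Near a site, use the coordinates $(s\,\Delta\varphi,\Delta z/s)$. In them the sites form exactly the lattice spanned by $v_n$ and $v_{n+1}$, because $F_{n+1}F_{n-1}-F_n^2=\pm1$. On neighborhoods of bounded size, this chart distorts distances by a factor $1+O(g^{-n})$. After rescaling by $\sqrt N$, the lattices form a compact family.

We have $v_{n+1}=v_n+v_{n-1}$ and $v_{n-1}\cdot v_{n+1}>0$. Also, $v_n\cdot v_{n+1}>0$ exactly when $s<s_n$. So for $s_{n-1}<s<s_n$, the triangle with sides $v_{n-1},v_n,v_{n+1}$ is acute. For $s_n<s<s_{n+1}$, the triangle with sides $v_n,v_{n+1},v_{n+2}$ is acute. At $s=s_n$ the cell is a rectangle.

In all three cases, the closed discs with diameters $v_n$ and $v_{n+1}$ contain no further lattice points. Since $s_{n+1}/s_n\to g$, this holds with a uniform margin throughout the zone. For $n\ge n_0$, these edges are therefore Delaunay edges on the sphere. They bound the convex cells $Q_n(k)$, which proves part 1.

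The diagonal is chosen by the in-circle test. Use the conformal coordinate $W=\operatorname{artanh}z+i\varphi$, measured from the center of a cell at mid-height $z$. The endpoints of its two diagonals are

$$W=\operatorname{artanh}\frac{\pm\mu_j}{1\mp z\mu_j}\pm\frac{i\delta_j}2,\qquad\mu_j=\frac{\eta F_j}{2s^2},\qquad j\in\{n-1,n+2\}.$$

Label the four points cyclically. The test is the sign of

$$\Theta=\arg\left[-\frac{\sinh\frac{W_1-W_2}2\,\sinh\frac{W_3-W_4}2}{\sinh\frac{W_2-W_3}2\,\sinh\frac{W_4-W_1}2}\right],$$

where the fraction is the cross-ratio of the stereographic images.

Put $\epsilon=g^{-n}$ and $\lambda=s_n^2/s^2$. Then $\mu_j=\epsilon\lambda\hat\mu_j$ and $\delta_j=\epsilon\hat\delta_j$, with the hatted parameters in a compact set. Treat $\lambda$, $z$ and $\epsilon$ as independent variables. The function $\Theta$ is analytic for small $\epsilon$, including $\epsilon=0$, and for $z\in[-1,1]$.

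It is even in $\epsilon$ and in $z$. Either sign change exchanges $W_1\leftrightarrow W_3$ and $W_2\leftrightarrow W_4$, up to an overall sign. Thus

$$\Theta=\Theta_0(\lambda)+\epsilon^2\Theta_1(\lambda,z^2,\epsilon),$$

where $\Theta_1$ has bounded derivatives.

Up to sign, $\Theta_0$ is twice the angle between $v_n$ and $v_{n+1}$, minus $\pi$. It vanishes at $\lambda=1$, and its derivative is bounded away from zero. On the sphere $z^2=1-s_n^2/\lambda$, whose derivative in $\lambda$ is bounded.

Hence $\Theta$ is strictly monotone in $\lambda$, even at the equator. It has the sign of $\Theta_0$ unless $\lambda=1+O(\epsilon^2)$. This proves part 2.

Consecutive zones overlap. By (4), a polar cap of radius $r$ contains $O(1+r^2)$ sites, so only $O(1)$ sites are left out. The covering radius and the number of sites in a unit ball are consequently bounded everywhere. Delaunay triangles then have bounded circumradius, which gives part 3. ∎

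## Appendix B: Crossing a grain boundary

### 1. Kac–Ward matrix

For open paths we use the Ising model on the triangulation, and for dual paths the dual Ising model. Inside a grain the degree is $d=6$ or $d=3$, respectively. In both cases the critical value of the bond weight $\tanh(\text{coupling})$ is $t_c=\tan(\pi/2d)$.

Let a planar graph carry complex bond weights $t_e$. The Kac–Ward matrix $\Lambda$ is indexed by directed bonds. Its entry is $\sqrt{t_et_{e'}}\,e^{i\alpha/2}$ when $e'$ continues $e$ with turning angle $\alpha$ and without backtracking, and zero otherwise. We use three known properties.

* **(K1)** $\det(1-\Lambda)=Z^2$, where $Z$ is the sum over even subgraphs of the product of their weights [8].
* **(K2)** Split each weight between its endpoints as $t_e=\sqrt{t_{x,e}t_{y,e}}$. Up to conjugation, bond reversal and phases, $\Lambda$ is block diagonal, with block $\sqrt{t_{x,j}}\operatorname{sgn}(j-k)\sqrt{t_{x,k}}$ at the vertex $x$ [8]. The $d\times d$ sign matrix has norm $\cot(\pi/2d)$. So the block at a vertex of degree at most $d$ has norm at most $\max_j|t_{x,j}|/t_c$. At any vertex, its norm is at most $\sum_j|t_{x,j}|$.
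* **(K3)** For positive weights, the entry of $(1-\Lambda)^{-1}$ between two distinct dangling bonds $e,e'$ is $\sqrt{t_et_{e'}}$ times the high-temperature expansion of the correlation of their base spins, with a phase multiplying each term of the numerator [17].

### 2. Transmission through a strip

**Lemma 7.** Consider the critical triangular or honeycomb lattice between two parallel lines, of any direction, at distance $w\ge w_0$. Here $w_0$ is an absolute constant. Let $\mathcal Y$ be a set of sites of the strip that comes within distance $C_1$ of every point of the upper line. If the site $x$ is within distance $C_1$ of the lower line, then

$$\sum_{y\in\mathcal Y}\langle S_xS_y\rangle\ge c .$$

Correlations are computed with free boundary in the part of the strip within distance $Cw$ of $x$. The constants $c,C$ depend only on $C_1$.

*Proof.* The proof uses the null vector of the critical Kac–Ward matrix (see Ref. [18]), in the spirit of the boundary identity of Duminil-Copin and Smirnov [19].

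Take a rectangle $D$ parallel to the strip, with length $Lw$ and height $w-C_2$. The constants $L$ and $C_2$ are large. Keep each bond $e$ leaving $D$ as a dangling bond, with outward direction $\alpha_e$. The matrix $1-\Lambda$ is invertible by (K1). Let $\Sigma_{ee'}$ be the entry of its inverse from $e$, directed inward, to $e'$, directed outward. This matrix has three properties.

First, $\|\Sigma\|\le1$. Indeed, let $\phi=\Lambda\phi$ on all bonds entering a site of $D$. By (K2), at each site the sum of $|\phi|^2$ over incoming bonds is at most the sum over outgoing ones. Adding these inequalities cancels the internal bonds.

Second, $\sum_{e'}\Sigma_{ee'}=1$. The constant vector solves the same equations, because $t_c(1+2\cos\frac\pi6+2\cos\frac\pi3)=1$ for $d=6$ and $2t_c\cos\frac\pi6=1$ for $d=3$.

Third, $e^{i\alpha_e}\Sigma_{ee'}$ is antisymmetric. A walk from $e$ to $e'$ has total turning $\alpha\equiv\alpha_{e'}-\alpha_e-\pi\pmod{2\pi}$, and its reverse has turning $-\alpha$. This proves the claim for small weights, and it extends to $t_c$ because the entries are rational functions.

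Let $X$, $X'$ and $V$ be the bonds leaving through the bottom, the top and the lateral sides. The last two properties give

$$\sum_{e\in X}e^{i\alpha_e}=\sum_{e\in X}\ \sum_{e'\in X'\cup V}e^{i\alpha_e}\Sigma_{ee'}. \tag{B1}$$

All bonds of $X$ point downward, and a fixed fraction point steeply downward. So the left side has modulus at least $cLw$. By the first property, $V$ contributes at most $\sqrt{|X||V|}\le Cw\sqrt L$.

For large $L$, the contribution of $X'$ is therefore at least $c|X|$. By (K3), some bottom site $x_0$ satisfies $\sum_{y\ \rm top}\langle S_{x_0}S_y\rangle_D\ge c$.

Translate $D$ by a lattice vector into the strip, so that $x_0$ lands within bounded distance of $x$. Assign to each top site $y$ a site $y'\in\mathcal Y$ at bounded distance. This map is boundedly many-to-one. Griffiths' inequalities give $\langle S_xS_{y'}\rangle\ge c\langle S_{x_0}S_y\rangle_D$, and the lemma follows. ∎

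### 3. Transmission through the rings

Near ring $n$, use the coordinates $(F_n\varphi,\,k/F_n)$. They are comparable to spherical distances, and the rings are horizontal lines. Each adjacent grain is an affine image of the equilateral lattice with bounded distortion. The two rings nearest to the equator can be arbitrarily close, so we allow for a pair.

**Lemma 8.** There are constants $\kappa,\ell_0,c$ with the following property. Let $\ell\ge\ell_0$. Let $Y_1\le Y_2\le Y_1+\ell$ be the heights of the equatorial pair, or let $Y_1=Y_2$ be the height of one ring. Put

$$R=[0,\kappa\ell]\times[Y_1-2\ell,\,Y_2+2\ell].$$

Suppose that the $\ell$-neighborhood of $R$ meets no other ring and does not wrap around the sphere. Then, for any state of the bonds outside this neighborhood, a majority path in $R$ joins the heights $Y_1-\ell$ and $Y_2+\ell$ with probability at least $c$.

*Proof.* By monotonicity it suffices to work at $T_c$, for both open and dual paths.

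*An auxiliary graph.* Remove from $R$ a layer of bounded thickness around each ring. If the strip between two layers is thinner than $w_0$, merge it into them. This leaves $j=2$ or $3$ strips of perfect lattice.

Across each layer retain disjoint paths of bounded length, at bounded spacing. Replace each path by one bond of weight $t$. For small $t$, this only weakens the couplings.

Add a vertex $\mathfrak g$ joined to the sites along the bottom of $R$, and a vertex $\mathfrak g'$ joined to those along the top. Give these bonds weight $t/\sqrt{n_g}$, where $n_g$ is the larger of the two degrees.

The resulting graph is planar. Each site with a new bond has lost a lattice bond, so all lattice sites have degree at most $d$. Put $f(t)=\langle S_{\mathfrak g}S_{\mathfrak g'}\rangle$.

*An analytic bound.* Temporarily lower the weights inside the strips slightly below $t_c$. Join $\mathfrak g$ to $\mathfrak g'$ around the side by a bond of weight $\zeta$. Split each weight $t/\sqrt{n_g}$ as $t$ at the lattice site and $t/n_g$ at the added vertex.

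For complex $|t|<t_c$ and $|\zeta|\le1/3$, every block in (K2) has norm less than one. At the added vertices this holds because $t_c+1/3<1$. By (K1), the partition function $Z(t)(1+\zeta f(t))$ does not vanish. Hence $f$ is analytic in $|t|<t_c$, and $|f|\le3$ there.

A path from $\mathfrak g$ to $\mathfrak g'$ uses at least $j+1$ new bonds, so $f(t)=b\,t^{j+1}+\cdots$. Cauchy's estimates give

$$f(t)\ge b\,t^{j+1}-6(t/t_c)^{j+2},\qquad0<t\le t_c/2. \tag{B2}$$

By continuity, (B2) remains true when the strip weights return to $t_c$.

*The leading coefficient.* The number $b$ equals $1/n_g$ times a sum over the choices of one new bond at each of the $j+1$ levels. Each summand is a product of $j$ spin correlations, one across each strip.

Restrict the first bond to the middle third of the bottom, and apply Lemma 7 to the strips in turn. Each application moves horizontally by at most $C\ell$, so for large $\kappa$ we stay inside $R$. This gives $b\ge c$. By (B2), $f(t)\ge c$ for a small fixed $t$, uniformly in $\ell$.

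*The crossing.* By (T1), with conditional probability at least $c$, both the bottom and the top layers of $R$ of height $\ell$ have horizontal crossings of the required kind. Condition on the lowest such crossing $\gamma$ and the highest one $\gamma'$.

The law between them dominates the law with $\gamma$ and $\gamma'$ separately wired and the lateral sides free. Under that law, the probability of $\gamma\leftrightarrow\gamma'$ is the correlation of the two wired spins. It is at least $f(t)$ by Griffiths' inequalities, since this model is obtained from the auxiliary one by increasing couplings. ∎

### 4. Proof of Proposition 3

If $\xi=\sqrt N$, there is nothing to prove. Otherwise put $\ell=K\xi$ and $r_0=\nu\ell$, with large constants $K$ and $\nu$. Multiplying $\ell$ by ten if necessary, we may assume that the equatorial rings are at most $\ell$ or more than $10\ell$ apart in height. We may also assume that $r_0$ is much smaller than the sphere, since otherwise the bound is trivial.

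Call $B(x,r_0)$ *bad* if $B(x,2r_0)$ contains a minority path of diameter at least $r_0/2$. We bound the probability of this event given any state of the bonds outside $B(x,3r_0)$.

Discard two polar caps of radius $C\ell$. Outside them the rings are long and, apart from the equatorial pair, far apart on the scale $\ell$. For large $\nu$, a path that makes the ball bad has a piece of diameter at least $cr_0$ outside these caps.

The part of $B(x,2r_0)$ outside the caps and more than $\ell/2$ in height from the rings is covered by $O(\nu^2)$ clean balls of radius $\asymp\ell$. By (T2), except with probability $C\nu^2e^{-cK}$, no long minority path reaches a height farther than $\ell$ from the rings.

Otherwise the piece stays within height $\ell$ of one ring or of the close equatorial pair. It must then run through at least $c\nu$ consecutive rectangles of Lemma 8. A transverse majority path in any one of them would block it. Alternate rectangles have disjoint neighborhoods, and there are $O(\nu^2)$ possible starting rectangles. Thus

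$$P(\text{bad}\mid\text{outside})\le C\nu^2\big(e^{-cK}+e^{-c\nu}\big).$$

Choosing first $\nu$ and then $K$ makes this smaller than any prescribed $\varepsilon$.

Finally, cover the sphere by balls of radius $r_0$ with bounded overlap. For $\delta r\le4r_0$ the proposition is trivial. For larger $r$, a minority path of diameter $\delta r$ produces a chain of $q\ge c\delta r/r_0$ distinct adjacent bad balls.

There are at most $C(r/r_0)^2C^q$ such chains. In each, a fixed fraction of the balls remain disjoint when their radii are tripled, so the chain has conditional probability at most $\varepsilon^{cq}$. For small $\varepsilon$, the total is at most $Ce^{-cr/\xi}$. ∎
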